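# STRANGE ATTRACTORS AND PERSISTENT TANGENCIES IN A DISCRETE MODEL OF TUMOR IMMUNITY.

Claude

*Autonomous unpublished manuscript*

**Abstract.** The response of cytotoxic lymphocytes to a growing tumor is studied in the discrete form of Kuznetsov's model. A strange attractor has been reported numerically for this 2-dimensional map at the tumor growth rate $\alpha=2.7$. We prove that this exact value lies in an open interval of persistent tangencies. Every subinterval contains a set of growth rates of positive measure with a strange attractor carrying a physical SRB measure, together with any prescribed number of stable cycles. For generic rates in the interval, infinitely many stable and infinitely many repelling cycles coexist. The immune parameters keep their published values, and no simulation is used.

## I. INTRODUCTION

A tumor under immune attack may shrink, remain dormant or escape. The model of Kuznetsov et al. [1] describes these outcomes through the competition of effector and tumor cells. Voitikova [2] advanced this model in finite time steps, representing the delay of the immune response, and found irregular oscillations for fast growing tumors. At the growth rate $\alpha=2.7$ she reported a strange attractor with Lyapunov exponents $0.35$ and $-0.388$. This evidence is numerical. Later work on discrete versions of the model treats steady states and local bifurcations (e.g. [3]), and we know of no proof of a strange attractor.

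Such attractors are known to occur near the quadratic map [4,5], near homoclinic tangencies [6], and in some strongly dissipative population maps [7]. For a prescribed parameter of a concrete model, the results known to us stop at a positive distance. Stable cycles have been found extremely close to the classical Hénon parameters [8], and individual tangencies have been verified by computer [9]. The closest result is Caby's computer-assisted proof [10] that the Rössler system has strange attractors within $6\cdot10^{-5}$ of its classical parameter.

In this paper we show that strange attractors accumulate at the published value $\alpha=2.7$ itself, although the map is non-invertible and the reported exponents nearly cancel. The method of thickness and the gap argument are Newhouse's [11], extended to parameter families by Robinson [12]. The rescaling near a tangency follows [13,14], and the SRB measures come from Berger's theorem [5]. Coexistence of a strange attractor with stable cycles, and of stable with repelling cycles, was found in other settings in [15,16]. Our contribution is a proof that a thick horseshoe has a tangency at the prescribed parameter, by finitely many inequalities that can be checked with a calculator.

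## II. DESCRIPTION OF THE IMMUNOLOGICAL MODEL.

### A. The map and the result

With a unit time step, the effector concentration $x$ and the tumor concentration $y$ obey

$$x_{n+1}=x_n+\frac{cx_ny_n}{\varphi+y_n}-\beta x_ny_n-\gamma x_n+j,\qquad y_{n+1}=y_n+\alpha y_n-\theta y_n^2-ax_ny_n. \tag{1}$$

Here $c,\varphi$ describe recruitment, $\beta,a$ mutual inactivation, $\gamma,j$ effector loss and influx, and $\theta$ competition for resources. We use the values of [2], whose misprinted entry "$\theta=20$" we read as $\varphi=20$:

$$a=c=0.1,\quad \beta=3\cdot10^{-4},\quad\gamma=0.04,\quad\varphi=20,\quad\theta=2\cdot10^{-3},\quad j=0.01. \tag{2}$$

Put $v=\theta y$, $z=ax$, $r=1+\alpha$ and $\varepsilon=aj=10^{-3}$. Then (1) becomes

$$F(v,z)=\big(v(r-v-z),\ g(v)z+\varepsilon\big),\qquad g(v)=1.06-0.15v-\frac{0.004}{v+0.04}.$$

At $\alpha=2.7$ the rectangle $U=[0.87,3.43]\times[0,0.014]$ is mapped into its interior. Its attracting set is $\mathcal A=\bigcap_nF^n(U)$.

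By a *strange attractor* we mean the support of an ergodic Sinai–Ruelle–Bowen (SRB) measure that has one positive and one negative Lyapunov exponent and gives the time averages of a set of initial states of positive area.

**Theorem.** *For the values (2), and for all values sufficiently close to them, there is an open interval $I\ni2.7$ with the following properties.*

*(a) For every $\alpha\in I$, the rectangle $U$ contains a horseshoe with an unstable leaf tangent to a stable leaf.*

*(b) For every $k$, every subinterval of $I$ contains a set of $\alpha$ of positive Lebesgue measure for which $U$ contains a strange attractor and at least $k$ stable cycles.*

*(c) For a residual set of $\alpha\in I$, the rectangle $U$ contains infinitely many stable and infinitely many repelling cycles. For an open dense set of $\alpha\in I$, the set $\mathcal A$ has nonempty interior.*

All numerical estimates below are made at $r=3.7$. They are finite in number and have room to spare, so they persist under small changes of the parameters. This defines $I$.

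### B. The horseshoe

Let

$$H=[2.6935,3.4045],\qquad J=[0.997,2.7],\qquad \mathcal O=H\times[2.85,3.85]\varepsilon.$$

We follow orbits that alternate between *odd* points in $\mathcal O$ and *even* points in $J\times[2.55,3.55]\varepsilon$. We call $z$ the height and put $m=r-z-2v$. Let $u,h,\xi$ be the $v$-coordinates of consecutive even, odd and even points. Completing the square gives

$$\begin{aligned}h&\in[1.848075,1.848575]+s,& s^2&\in[3.41538,3.41723]-\xi,\\ u&\in[1.848225,1.848725]\pm\delta,& \delta^2&\in[3.41593,3.41779]-h.\end{aligned}\tag{3}$$

Here $2s$ and $2\delta$ are the values of $|m|$ at $h$ and $u$. The signs $-$ and $+$ are denoted by $L$ and $R$. They give $u\le1.742$ and $u\ge1.955$ respectively.

A *u-curve* is a graph $z=Z(v)$, with $\sigma=Z'$ and $\kappa=Z''$. An *s-curve* is a graph $v=V(z)$, with $t=V'$ and $K=V''$. A bar denotes the value on the image curve at the image point. Differentiation gives

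$$\begin{gathered}f=m-v\sigma,\quad f\bar\sigma=g\sigma+zg',\quad \nu=g+v\bar\sigma,\quad f^2\bar\kappa=\nu\kappa+2g'\sigma+zg''+2\bar\sigma(1+\sigma),\\ \mu=m-zg'\bar t,\quad \mu t=v+g\bar t,\quad d=g+zg't,\quad \mu K=2t+2t^2+2g't\bar t+zg''t^2\bar t+d^2\bar K,\\ \bar Z_r=\nu Z_r-v\bar\sigma,\qquad \mu V_r=\bar V_r-v.\end{gathered}\tag{4}$$

The factors $f=d\bar v/dv$ and $d=d\bar z/dz$ measure stretching along the curves. The factor $\nu$ multiplies vertical distances between neighbouring u-curves, and $\mu$ multiplies horizontal distances between neighbouring s-curves.

On images of horizontal lines put $p=\partial_v\ln\prod\nu$. On preimages of vertical lines put $q=-\partial_z\ln\prod|\mu|$ and $\ell=\partial_z\ln\prod d$. The products run over the steps taken, and derivatives are taken along the curve. Then

$$\bar p=\frac{p+(g'+\bar\sigma)/\nu}{f}+\frac{v\bar\kappa}{\nu},\qquad q=d\,\bar q-\frac{\mu'}{\mu},\qquad \ell=d\,\bar\ell+\frac{d'}{d},\tag{5}$$

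where $\mu'=-1-2t-g'\bar t-zg''t\bar t-zg'd\bar K$ and $d'=2g't+zg''t^2+zg'K$.

An odd point has type $1'$ if $h\ge3.326$, type $3'$ if $h\le3.056$, and type $2'$ otherwise. An even point has type $1$, $2$ or $3$ according to the $v$-coordinate of its image. By (3), type $1'$ is always followed by type $3$.

**Lemma 1.** *The following bounds on absolute values are preserved by images of u-curves and by preimages of s-curves. The first row gives lower bounds at points whose orbit continues as above, and the other rows give upper bounds. Also $\nu,d>0.54$ and $|Z_r|\le0.1$.*

| type | 1 | 2 | 3 | 1′ | 2′ | 3′ |
|---|---|---|---|---|---|---|
| $f,\mu$ | 0.211 | 0.595 | 1.19 | 2.94 | 2.39 | 1.66 |
| $v$ | 2.16 | 2.46 | 2.7 | 3.41 | 3.33 | 3.06 |
| $g,\nu,d$ | 0.85 | 0.88 | 0.92 | 0.57 | 0.62 | 0.67 |
| $10^3\sigma$ | 0.7 | 0.7 | 0.7 | 2.5 | 0.9 | 0.65 |
| $\kappa$ | 0.004 | 0.004 | 0.014 | 0.2 | 0.016 | 0.011 |
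| $p$ | 6 | 6 | 11 | 31 | 11 | 9.6 |
| $t$ | 25 | 16 | 11.6 | 3.5 | 8 | 12 |
| $K$ | 8000 | 3000 | 2100 | 250 | 1400 | 2500 |
| $q$ | 400 | 290 | 290 | 170 | 260 | 290 |
| $\ell$ | 50 | 50 | 50 | 31 | 38 | 43 |
| $V_r$ | 25 | 25 | 10.4 | – | – | – |

*Proof.* We have $-0.15<g'<-0.146$, $|zg'|\le5.8\cdot10^{-4}$ and $|zg''|\le3\cdot10^{-5}$. With two exceptions, each entry follows from (3)–(5) by the triangle inequality, using the entries of the preceding or following type. For example, type 1 has $|t|\le(2.16+0.85\cdot3.5)/0.211<25$.

The first exception is the slope at odd points. If the height at $h$ is $\varepsilon w$, the next height is $\varepsilon(1+g(h)w)\in[2.56,3.53]\varepsilon$. The one after it is $\varepsilon(1+Y)$, where

$$Y=g(\xi)+\Pi w,\qquad \Pi=g(h)g(\xi).\tag{6}$$

Let the index 1 refer to $h$. Differentiating in $\xi$ along a u-curve gives

$$Y'=g'(\xi)+w\Pi'+\frac{\Pi\sigma_1}{\varepsilon f_1},\qquad \Pi'=g'(\xi)g(h)+\frac{g(\xi)g'(h)}{f_1}.\tag{7}$$

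By (3), $\Pi'=-0.15(0.7815-0.225s-0.273/s)$ up to an error in $[-0.001,0.003]$, with $0.845<s<1.556$. Hence

$$-0.044<\Pi'<-0.035,\qquad -0.32<g'+w\Pi'<-0.245.\tag{8}$$

Evaluation at the ends of $J$ now gives $0.4275<\Pi<0.498$, so $1+Y\in[2.87,3.83]$ and the heights stay in range. By (7), $|Y'|\le0.744$ after type $1'$ and $|Y'|\le0.516$ otherwise. The next slope is $\varepsilon Y'/f$, which gives the three odd entries.

The second exception is $V_r$. Let the index 0 refer to $u$. Two steps of (4) give

$$V_r(u)=\frac{V_r(\xi)}{\mu_0\mu_1}-\frac{u+h/\mu_1}{\mu_0}.$$

By (3), $|u+h/\mu_1|<1.7$, and $|\mu_0\mu_1|\ge0.62,\ 1.42,\ 2.8$ for types 1, 2, 3. This gives the last row. ∎

The image of a u-curve over $H$ covers $J$. The image of this curve over $J$ crosses $\mathcal O$ twice, since the ends of $J$ go below $2.6935$ and its middle goes above $3.4159$. So $L$ and $R$ act on u-curves. A horizontal line over $J$ with height in $[2.89,2.93]\varepsilon$ may also serve as a starting curve.

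Vertical distances contract forward. Horizontal distances contract backward, because type 3 follows type 1 at the next even time. We therefore have a horseshoe for $F^2$. Every past sequence of letters defines an *unstable leaf*, and every future sequence defines a *stable leaf*. The leaves are $C^1$, obey the slope bounds, and depend continuously on the sequences. Words are written in the order of time.

### C. Thickness of the horseshoe

Let $W=[1.8475,1.8495]$, a small interval around the fold.

**Lemma 2.** *For a finite word $\omega$, let $Z_0,Z_1,Z_2,Z_3$ be the unstable leaves $R^\infty\omega$, $L^\infty R\omega$, $R^\infty L\omega$, $L^\infty\omega$, taken at an even time over $W$. The leaves ending in $R\omega$ lie between $Z_0$ and $Z_1$, and those ending in $L\omega$ lie between $Z_2$ and $Z_3$. Both bands lie between $Z_0$ and $Z_3$, and*

$$\min(Z_1-Z_0),\ \min(Z_3-Z_2)\ \ge\ 0.53\max(Z_2-Z_1).$$

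*Over $W$, the height of $R^\infty$ is in $(2.75,2.79)\varepsilon$ and that of $L^\infty$ is in $(3.10,3.15)\varepsilon$.*

The two bands are allowed to overlap.

*Proof.* Let $Y_R,Y_L$ be the function (6) on the leaves $R^\infty,L^\infty$. Each satisfies $Y(\xi)=g(\xi)+\Pi(1+Y(u))$, with $u$ on the corresponding side. The last term of $Y'$ in (7) equals $\Pi Y'(u)/(f_0f_1)$.

We obtain these leaves by iterating the line $w=3.5$. For $R$ we have $f_0f_1>0$, so (8) gives $Y_R'\le-0.245$. For $L$ the bound $w\ge3.36$ is preserved, so $g'+w\Pi'<-0.263$. Moreover $-0.81<\Pi/(f_0f_1)<0$. By induction $-0.32\le Y_L'<0$.

We now use this monotonicity in the recursion, with $u$ and $\Pi$ bounded by (3). In each chain below, the first bound compares $Y(u)$ with $Y(\xi)$ itself, and each later bound uses the one before it:

$$\begin{gathered}Y_R(2.7)\ge1.888,\\ Y_R(2.61)\le1.932,\quad Y_R(2.445)\le1.977,\quad Y_R(1.955)\le2.132,\\ Y_L(1.5)\ge2.507,\quad Y_L(1.33)\ge2.556,\quad Y_L(1.742)\ge2.459,\\ Y_L(1.33)\le2.604,\quad Y_L(1.72)\le2.490,\quad Y_L(0.997)\le2.642.\end{gathered}$$

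For $\xi\in W$, the predecessors lie in $[2.408,2.414]$ and $[1.283,1.289]$. There $Y_R\in[1.965,2.007]$ and $Y_L\in[2.544,2.618]$. Since $g(h)\in[0.5935,0.5939]$, the stated heights follow.

Let $\varepsilon b(h)$ be the vertical distance in $\mathcal O$ from $R^\infty$ to $L^\infty$. If $u_L,u_R$ are the preimages of $h$ on these leaves, then $b=Y_L(u_L)-Y_R(u_R)$. Thus $b$ decreases in $h$, and

$$0.327+0.245(u_R-1.955)\le b\le0.754.$$

Both letters preserve vertical order. As $Y_R$ and $Y_L$ decrease, the $L$-image of either extreme leaf lies above its $R$-image. So both letters map the band between these leaves into itself, which proves the claims on order.

To measure the two image bands at a point $\bar h\in H$, interpolate linearly between the extreme leaves. The width of each image, divided by $\varepsilon$, is an average of $\nu_1\nu_2\,b(h)$ over steps $h\to\xi\to\bar h$. The slope bounds give $\nu_1\nu_2\ge0.988\,\Pi$. In the ranges $\xi\le1.1$, $1.1\le\xi\le1.742$ and $\xi\ge1.955$, the pair $(\Pi,b)$ is bounded below by

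$$(0.4931,\,0.327),\qquad(0.467,\,0.35),\qquad(0.427,\,0.44).$$

Hence both widths are at least $0.159\varepsilon$.

On the branch $R$, (3) gives $h\le\bar h+0.0032$. The worst case is $\bar h=2.6935$, because the bound for $h$ is at most $3.058$ and has slope less than 1 for $\bar h\le3.06$. Since $|b'|\le1.8$ there, $b(h)\ge b(\bar h)-0.006$. The $R$-band therefore has width at least $(0.422\,b(\bar h)-0.003)\varepsilon$. The gap between the bands is at most

$$(0.578\cdot0.754+0.003-0.159)\varepsilon<0.28\varepsilon.$$

Finally, pull the vertical line through $v\in W$ back along $\omega$ to an s-curve in $\mathcal O$. As $|\sigma t|<0.009$, height differences along this curve equal vertical distances between the leaves divided by a factor in $[0.991,1.009]$. The final height depends on the initial height $\zeta\in[2.888,3.642]\varepsilon$ with derivative $\prod d=\prod\nu$. By the bounds on $p$ and $\ell$, the logarithm of this derivative varies in $(v,\zeta)$ by at most $6\cdot0.002+43\cdot0.00076<0.045$. The required ratio is thus at least

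$$\frac{0.159}{0.28}\cdot\frac{0.991}{1.009}\,e^{-0.045}>0.53.\qquad∎$$

**Lemma 3.** *For a finite word $\omega$, let $V_0<V_1<V_2<V_3$ be the stable leaves $\omega LR^\infty$, $\omega LLR^\infty$, $\omega RLR^\infty$, $\omega R^\infty$, arranged in increasing order. They are taken at an even time over $z\in[2.89,2.93]\varepsilon$. The leaves beginning with $\omega L$ lie in one of the bands $[V_0,V_1]$, $[V_2,V_3]$, and those beginning with $\omega R$ lie in the other. Moreover*

$$\min(V_1-V_0),\ \min(V_3-V_2)\ \ge\ 2.17\max(V_2-V_1).$$

*Proof.* The branch $R$ preserves horizontal order and $L$ reverses it, so the extreme leaves are $LR^\infty$ and $R^\infty$. This gives the claim on order. By (3), the leaf $R^\infty$ has $v\ge2.695$, the leaf $LR^\infty$ has $v\le1.0017$, and both $LLR^\infty$ and $RLR^\infty$ have $v\in[1.721,1.976]$.

Map a horizontal line forward along $\omega$. Write its original coordinate as $\psi(\xi)$, where $\xi\in J$, and put $N=\psi''/\psi'$. Initially $N=0$.

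Let $e=\sigma+v\kappa/2$, and let $M=-N(u)$ on $L$ and $M=N(u)$ on $R$. Put $\hat\delta=|f_0|/2$ and $\hat s=|f_1|/2$. The chain rule over two steps gives

$$N(\xi)=\frac{1+e_1}{2\hat s^2}+\frac{M-(1+e_0)/\hat\delta}{4\hat s\hat\delta}.\tag{9}$$

By Lemma 1, $|e_0|\le0.02$ and $|\hat\delta-\delta|\le0.001$. For types $2',3'$ we have $|e_1|\le0.03$ and $|\hat s-s|\le0.0015$. For type $1'$ these bounds are $0.35$ and $0.0043$. Also $4\hat s\hat\delta\ge2.85$ for $\xi\ge1.955$.

We prove the following bounds by induction, on the successive subintervals of $J$.

| right endpoint | 1.07 | 1.238 | 1.72 | 1.742 | 1.955 | 1.976 | 2.46 | 2.7 |
|---|---|---|---|---|---|---|---|---|
| $N\ge$ | −16 | −6 | −2.25 | −0.65 | −0.65 | −0.46 | −0.46 | −0.46 |
| $N\le$ | 0.46 | 0.46 | 0.46 | 0.46 | 0.65 | 0.65 | 2.25 | 6 |

The hypothesis gives $M\ge-0.46$. The resulting lower bound in (9) is worst at the left end of each range. At $\xi=0.997,\ 1.07,\ 1.238,\ 1.72,\ 1.955$, relation (3) gives $\hat\delta\ge0.106,\ 0.186,\ 0.3,\ 0.513,\ 0.597$. Hence $N\ge-15.4,\ -5.3,\ -2.2,\ -0.64,\ -0.44$ respectively.

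For $\xi\le1.742,\ 1.976,\ 2.46,\ 2.7$ we have $\hat\delta\le0.527,\ 0.61,\ 0.771,\ 0.852$, and the hypothesis gives $M\le2.25,\ 2.25,\ 6,\ 16$. The upper bound in (9) is worst at the right end, where it gives $N\le0.456,\ 0.6,\ 2.21,\ 5.94$. For type $1'$ the second term is negative and the first is below $0.32$. This closes the induction.

The two bands contain the $\psi$-images of $[1.002,1.721]$ and $[1.976,2.695]$. The gap lies in the image of $[1.721,1.976]$. Integrating outward and inward from their common endpoints bounds the ratio below by

$$\frac{(1-e^{-0.46\cdot0.719})/0.46}{(e^{0.65\cdot0.255}-1)/0.65}>2.207.$$

Changing the height of the line changes $\ln|\psi'|$ by at most $400\cdot4\cdot10^{-5}$, by the bound on $q$. Finally $2.207e^{-0.016}>2.17$. ∎

### D. Passage through the fold

Let $(v_k,z_k)=F^k(v,z)$ on the rectangle $W\times[2.75,3.15]\varepsilon$. The table gives the orbit of its center $(1.8485,\,2.95\varepsilon)$, and bounds for derivatives on the whole rectangle.

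| $k$ | $v_k$ | $z_k/\varepsilon$ | $\partial v_k/\partial z$ | $\partial z_k/\partial z$ (±0.001) |
|---|---|---|---|---|
| 1 | 3.417045 | 3.3028 | −1.8485 ± 0.001 | 0.781 |
| 2 | 0.955585 | 2.8043 | 3.132 ± 0.007 | 0.427 |
| 3 | 2.619842 | 3.5593 | 5.186 ± 0.02 | 0.389 |
| 4 | 2.820518 | 3.3688 | −9.02 ± 0.05 | 0.256 |
| 5 | 2.471094 | 3.1409 | 16.82 ± 0.14 | 0.167 |
| 6 | 3.028981 | 3.1602 | −21.36 ± 0.3 | 0.107 |
| 7 | 2.022931 | 2.9098 | 50.1 ± 0.95 | 0.075 |

Each row follows from the previous one by multiplication with

$$DF=\begin{pmatrix}m&-v\\ zg'&g\end{pmatrix}.$$

The mean value theorem keeps $v_k$ within $2.05\cdot10^{-4}\max|\partial v_k/\partial z|$ of the listed value, and likewise $z_k$. The dependence on $v$ is this small because $|m|<0.0023$ on the rectangle. In particular $z_7\in[2.89,2.93]\varepsilon$.

The same products show that the derivatives of $v_7$ with respect to $v_1$, $z_1$ and $r$ lie within 1 of $-49.5$, $-53$ and $-38.6$. Those of $z_7$ have modulus below $0.01$, $0.09$ and $0.01$.

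We treat time 7 as an even time. For an s-curve $V$ and a u-curve $Z$ put

$$\Theta(v,z)=v_7-V(z_7),\qquad T(Z,V)=\min_{v\in W}\Theta(v,Z(v)).$$

**Lemma 4.** *For curves obeying Lemma 1, with $Z$ in the above rectangle, we have $47<\Theta_z<53$ and the minimum is interior. For smooth curves it is nondegenerate, and $dT/dr<0$ uniformly. There is a stable leaf $V_*$ with $T(R^\infty,V_*)<0<T(L^\infty,V_*)$.*

*Proof.* The bound on $\Theta_z$ follows from the last row of the table and $|t|\le25$. As a function of $(v_1,z_1)$, $\Theta$ has both partial derivatives in $[-57,-48]$. Along $Z$,

$$\frac{d\Theta}{dv}=\Theta_{v_1}m+\Theta_{z_1}zg'+\sigma\Theta_z.$$

At the left and right ends of $W$ we have $m\ge0.00185$ and $m\le-0.00175$. The first term then exceeds $0.08$ in modulus, while the other two total less than $0.07$. So the minimum is interior.

The second derivatives of $\Theta$ in $(v_1,z_1)$ are below $10^6$ by the chain rule. Along $Z$ we have $v_1''<-1.98$, $|z_1''|<0.004$ and $|v_1'|+|z_1'|<0.005$. Hence

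$$\frac{d^2\Theta}{dv^2}>48\cdot1.98-57\cdot0.004-25>0.$$

Also $dT/dr\le-37.6+25\cdot0.01+25+53\cdot0.1<-7$.

Take $V_*=RLRRL^\infty$. By (3), its even points lie, going backward from the tail, in

$$[1.43,1.46],\quad[2.245,2.263],\quad[2.544,2.554],\quad[1.047,1.054].$$

In the last backward step $z_7\in[2.89,2.93]\varepsilon$ and $z_8\in[3.17,3.22]\varepsilon$, which gives $V_*\in[2.019,2.027]$. On the line $z=2.95\varepsilon$ we have $v_7\in[2.022,2.024]$, so $|\Theta|\le0.005$ there. By Lemma 2, the leaves $R^\infty$ and $L^\infty$ lie below and above this line by more than $0.15\varepsilon$. Since $47\cdot0.15\varepsilon>0.005$, the signs follow. ∎

### E. Persistence of tangencies

**Lemma 5.** *For every $\alpha\in I$ there are leaves with $T(Z,V)=0$.*

*Proof.* Suppose not. Write $Z\prec V$ if $T<0$ and $V\prec Z$ if $T>0$. The function $T$ increases with $Z$ and decreases with $V$. A positive difference $T(Z',V)-T(Z,V)$ is at most $53\max(Z'-Z)$. If $Z'\ge Z$, it is at least $47\min(Z'-Z)$. A difference $T(Z,V)-T(Z,V')$ lies between the minimum and the maximum of $V'-V$.

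Suppose $Z_0\prec V\prec Z_3$ for some word. Then that word or an extension of it has $Z_1\prec V\prec Z_2$. Otherwise we could keep passing to a sub-band with the same property, and the limiting leaf would have $T=0$. The same holds with the two kinds of leaves exchanged.

Call an unstable gap and a stable gap *linked* if

$$Z_1\prec V_1\prec Z_2\prec V_2\qquad\text{or}\qquad V_1\prec Z_1\prec V_2\prec Z_2.$$

A linked pair exists. Indeed, $v_7$ lies between the extreme stable leaves, so the unstable leaf $L^\infty$ falls in a stable gap $(V_1,V_2)$. By Lemma 4, $V_*\le V_1$, and hence $R^\infty\prec V_1\prec L^\infty$. Thus $V_1$ falls in an unstable gap, and the two gaps are linked.

Consider the first kind of linking. We claim that $V_0\prec Z_1$ or $V_2\prec Z_3$. Otherwise $T(Z_1,V_0)$ and $T(Z_3,V_2)$ are both negative, while $T(Z_2,V_1)$ is positive. This gives

$$\min(V_1-V_0)<53\max(Z_2-Z_1),\qquad 47\min(Z_3-Z_2)<\max(V_2-V_1).$$

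By Lemmas 2 and 3 we would have $47\cdot0.53\cdot2.17<53$, which is false.

If $V_0\prec Z_1$, then $Z_1$ falls in a stable gap inside $[V_0,V_1]$. If $V_2\prec Z_3$, then $V_2$ falls in an unstable gap inside $[Z_2,Z_3]$. In either case we obtain a new linked pair with one word longer. The second kind of linking is symmetric, with the alternatives $Z_0\prec V_1$ or $Z_2\prec V_3$.

Continuing indefinitely, the width of one of the gaps tends to zero. So $|T|$ takes arbitrarily small values. By compactness $T$ has a zero, a contradiction. ∎

Since the minimum is interior, $F^7(Z)$ is tangent to $V$. This proves (a).

### F. Two saddle cycles

Let an iterate $P$ of $F$ carry a point of the local unstable manifold of a saddle to its local stable manifold. Let $\Delta(u,\tau)$ be a regular defining function of the stable manifold, evaluated on the image of the unstable one. Here $u$ parametrizes the unstable manifold and $\tau$ is the increment of $\alpha$. We call the tangency *generic* if $\Delta=\Delta_u=0$, $\Delta_{uu}\ne0$ and $\Delta_\tau\ne0$.

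**Lemma 6.** *There is a saddle $Q$ of period 9 with $|\det DF^9|<1$, and a saddle steady state $D$ with $|\det DF|>1$. For each of them, growth rates with a generic homoclinic tangency are dense in $I$. The homoclinic orbits of $D$ can be chosen with $\det DF\ne0$ throughout.*

*Proof.* The steady state $D$ is the point of the horseshoe with all letters $R$. It has $|\det DF|>0.6535\cdot1.69>1$.

For $Q$, start in $S=[1.92,1.99]\times[2.55,3.55]\varepsilon$. Require $m>0$ at time 2 and $m<0$ at the other times up to 8. The heights at times 1, 2, 3 lie in $[2.93,3.74]\varepsilon$, $[2.6,3.06]\varepsilon$ and $[3.35,3.79]\varepsilon$. The points at times 4, 6, 8 lie in $\mathcal O$, where (3) applies. Solving the quadratic equations backward from $v_9\in[1.92,1.99]$ gives the following bounds.

| time | $v$ | bound on $\lvert\det DF\rvert$ |
|---|---|---|
| 8 | [3.0419, 3.0722] | 1.48 |
| 7 | [2.434, 2.462] | 0.86 |
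| 6 | [2.824, 2.841] | 1.27 |
| 5 | [2.606, 2.62] | 1.04 |
| 4 | [2.739, 2.75] | 1.18 |
| 3 | [2.663, 2.672] | 1.09 |
| 2 | [0.979, 0.986] | 1.59 |
| 1 | [3.4067, 3.4101] | 1.72 |
| 0 | [1.924, 1.955] | 0.166 |

The product of the last column is below $0.99$. Starting instead from $v_9\in[1.92,2.7]$ gives $v_0\in[1.924,1.98]$.

By (4), a slope $|\sigma|\le0.0007$ at time 0 becomes at most $0.008,\ 0.002,\ 0.0014,\ 0.001$ at times 1 to 4. By (7), it obeys Lemma 1 from time 6 on. Backward, $|t|\le25$ at time 9 gives $|t|\le12,\ 6.6,\ 4.1,\ 1.83,\ 25$ at times $4,3,2,1,0$.

Thus $F^9$ maps a strip of $S$ across $S$. It preserves the cones, stretches u-curves by more than 15 and contracts area. Its fixed point $Q$ is the required saddle. The stable manifold of $Q$ contains an s-curve crossing $S$. Its unstable manifold contains a u-curve over $[1.92,2.7]$, and hence, after the branch $R$, one over $H$.

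Fix $\alpha_0\in I$ and leaves $Z,V$ from Lemma 5. Apply the last $n$ letters of $Z$ to this u-curve, and pull this s-curve back along the first $n$ letters of $V$. We obtain analytic pieces $Z^n,V^n$ of the invariant manifolds of $Q$, converging to $Z,V$.

The recursions for $\kappa,K,Z_r,V_r$ are affine and map the bounds of Lemma 1 strictly inside themselves. Any initial excess therefore decays, and Lemma 4 applies for large $n$. Since $T(Z^n,V^n)\to0$ at $\alpha_0$ and $dT/dr<-7$, this function vanishes at some $\alpha_n\to\alpha_0$.

The tangency is generic by Lemma 4. Indeed, the horizontal vector at time 7 keeps a small slope under iteration and stays transverse to the stable manifold. So $\Delta$ is a nonvanishing multiple of $\Theta$. The same argument applies to $D$, starting from the leaves $R^\infty$.

It remains to check the determinant for $D$. Away from the point over $W$, we have $|gm|>|vzg'|$. At that point, the image of the tangent vector to $Z^n$ has second component $\varepsilon Y'$. The preceding point has type $2'$, so (7) and (8) give $|Y'|>0.05$. This nonzero image is annihilated by the differential of $\Theta$ in $(v_1,z_1)$. The image of the vertical vector is not, since $\Theta_z\ne0$. Hence the two images are independent. ∎

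### G. Strange attractors

We use the following result of Berger [5, Main Theorem], which does not require invertibility.

*If $B(X,Y,A)$ is sufficiently $C^2$-small on $[-3,3]^3$, then for a set of $A$ of positive Lebesgue measure the map $(X,Y)\mapsto(X^2+A,0)+B(X,Y,A)$ has an ergodic hyperbolic SRB measure whose basin has positive area.*

We include a proof of the rescaling, to show that it needs neither invertibility nor non-resonance.

**Lemma 7.** *Let $G_\tau$ be an analytic family with a saddle fixed point whose multipliers satisfy $|\lambda_s\lambda_u|<1$. Let an analytic family $P_\tau$ give a generic homoclinic tangency at $\tau=0$. Then, on parameter intervals shrinking to $0$, suitable rescalings of the return maps converge with all derivatives to $(X^2+A,0)$ on $[-3,3]^3$.*

*Proof.* Choose analytic coordinates $(\xi,\eta)$ with the local unstable and stable manifolds as axes, and linearize $G$ on the unstable axis. Multiply $\xi$ by $\prod_{i\ge0}\lambda_u^{-1}\partial_\xi\bar\xi(0,\eta_i)$, where $\eta_i$ is the orbit of $\eta$ on the stable axis. On a small complex bidisc we then have

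$$\bar\xi=\lambda_u\xi\,(1+O(\xi\eta)),\qquad |\bar\eta|\le\vartheta|\eta|,\qquad \vartheta|\lambda_u|<1.$$

Composing $P$ with iterates of $G$, we may place its initial and final points well inside this bidisc.

Put $\varrho=|\lambda_u(0)|^{-n}$ and let $|\tau|\le1/n$. Along an orbit starting at $(\lambda_u^{-n}u,\eta)$, induction gives $\xi_i=O(\lambda_u^{i-n})$ and $\sum_{i\le n}|\xi_i\eta_i|=O(\varrho)$. Therefore

$$G^n(\lambda_u^{-n}u,\eta)=\big(u+O(\varrho),\ O(\vartheta^n)\big).$$

By Cauchy's estimates, the error terms have derivatives in $(u,\eta)$ of the same orders. Let $(\Phi_n,\Psi_n)$ be the image of this point under $P$. The return map is $\bar u=\lambda_u^n\Phi_n$, $\bar\eta=\Psi_n$.

As $\Delta_{uu}\ne0$, the equations $\partial_u\Phi_n=0$, $\eta=\Psi_n$ have a holomorphic solution $(u_n,\eta_n)(\tau)$. At this point $\partial_\eta\Phi_n=O(\vartheta^n)$, while $\partial_u\partial_\eta\Phi_n$, $\partial_\eta^2\Phi_n$ and $\partial_\eta\Psi_n$ are $O(\varrho)$. Put

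$$k_n=\tfrac12\partial_u^2\Phi_n(u_n,\eta_n),\qquad u=u_n+\frac{X}{k_n\lambda_u^n},\qquad \eta=\eta_n+n\varrho Y.$$

Taylor's formula gives, on bounded complex sets,

$$\bar X=X^2+A+O(n\vartheta^n/\varrho+n^3\varrho),\qquad \bar Y=O(1/n),$$

where $A=k_n\lambda_u^{2n}\big[\Phi_n(u_n,\eta_n)-\lambda_u^{-n}u_n\big]$.

The bracket equals $\Delta_\tau\tau+O(|\tau|^2+\varrho)$. By Rouché's theorem it has a unique zero $\tau_n=O(\varrho)$, which is real. In the variable $(\tau-\tau_n)/\varrho^2$, the function $A$ converges to a nonzero linear function. So $A$ can be taken as the parameter. All error terms tend to zero on complex domains, and Cauchy's estimates finish the proof. ∎

*Proof of (b) and (c).* Apply Lemma 7 to $G=F^9$ at the tangencies of $Q$. By Berger's theorem, the return map has an SRB measure for a set of $\alpha$ of positive measure, arbitrarily close to each such tangency. Averaging this measure over the iterates of $F$ up to the return time gives a strange attractor in $U$. By Lemma 6, this happens in every subinterval of $I$.

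For $A$ near $0$ the return map has an attracting fixed point. Its $F$-orbit stays near the cycle $Q$ for $9n$ consecutive steps and also passes over $W$, so its period tends to infinity with $n$. For every $k$, the set of $\alpha$ with a hyperbolic stable cycle of period greater than $k$ is therefore open and dense in $I$. Every subinterval thus contains a smaller one with at least $k$ stable cycles, and (b) follows.

For $D$, apply Lemma 7 to the local inverse branches of $F$ along the homoclinic orbit. These exist by Lemma 6 and contract area at $D$. We obtain open dense sets of $\alpha$ with repelling cycles of arbitrarily large period. Baire's theorem gives the first claim of (c).

Every point near a repelling cycle has an infinite backward orbit in $U$, and so belongs to $\mathcal A$. This gives the second claim. ∎

## III. CONCLUSIONS.

The discrete tumor–immune model has strange attractors at the published immune parameters, for a set of growth rates of positive measure in every neighbourhood of $\alpha=2.7$. In the model, irregular tumor dynamics can therefore arise from density dependence alone, for a set of initial states of positive area.

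The same neighbourhoods contain growth rates with infinitely many stable periodic regimes. Hence the attracting set at $\alpha=2.7$ is not robustly transitive. However precisely the growth rate is measured, the long-term behaviour may still depend on the unmeasured digits and on the initial state.

The theorem does not decide whether an SRB measure exists at the single value $\alpha=2.7$, and we have not estimated the length of $I$. The attractors obtained consist of many small pieces along a homoclinic orbit. We do not identify them with the large attractor computed in [2], nor confirm its numerical exponents. The results concern the map (1), and not the differential equations from which it was derived.

### Literature

1. V.A. Kuznetsov, I.A. Makalkin, M.A. Taylor, A.S. Perelson. Bull. Math. Biol. 1994, v.56, p.295–321.
2. M.V. Voitikova. arXiv:chao-dyn/9708015, 1997.
3. M.S. Khan et al. Entropy 2022, v.24, N7, 949.
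4. M. Benedicks, L. Carleson. Ann. of Math. 1991, v.133, p.73–169.
5. P. Berger. Astérisque 2019, v.410; arXiv:0903.1473.
6. L. Mora, M. Viana. Acta Math. 1993, v.171, p.1–71.
7. I. Ugarcovici, H. Weiss. Nonlinearity 2007, v.20, p.2897–2906.
8. Z. Galias, W. Tucker. Chaos 2015, v.25, 033102.
9. D. Wilczak, P. Zgliczyński. arXiv:0905.3924, 2009.
10. T. Caby. arXiv:2611.23279, 2026.
11. S. Newhouse. Publ. Math. IHÉS 1979, v.50, p.101–151.
12. C. Robinson. Comm. Math. Phys. 1983, v.90, p.433–459.
13. J. Palis, F. Takens. Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations. Cambridge University Press, 1993.
14. S.V. Gonchenko, L.P. Shilnikov, D.V. Turaev. Nonlinearity 2008, v.21, p.923–972.
15. M. Benedicks, L. Palmisano. arXiv:1811.00517, 2018.
16. S.V. Gonchenko, D.V. Turaev, L.P. Shilnikov. Proc. Steklov Inst. Math. 1997, v.216, p.70–118.
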